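# Optimal label-monotone classifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call a classifier *monotone* if relabelling a training point in favour of a class never moves a prediction away from that class. We determine the smallest average excess risk (regret) of a monotone classifier, including its leading constant, when the log-odds is a Gaussian process on a compact metric space. The answer is given by kriging with nonnegative weights, and a weighted vote attains it. For smooth priors on $\mathbb R^d$, the optimal weights have the profile found by Samworth (2012). For standard isotropic priors and uniform features, his classifier is optimal among all monotone rules, however nonlinear. Consequently, no monotone rule reduces the regret of the $k$-nearest neighbour classifier by more than 8.2% for every smooth distribution. Even in a parametric model, a monotone rule can beat the rate $n^{-4/(d+4)}$ only on a null set of parameters. Finally, a monotone rule needs a sample size exponential in $d$ to beat random guessing on every halfspace. In that regime we find the optimal regret and show that the $k$-nearest neighbour classifier attains it.

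*Key words and phrases.* Classification, curse of dimensionality, Gaussian process, monotonicity, weighted nearest neighbour classifiers.

## 1. Introduction

Many classifiers decide by taking a vote. Nearest neighbour and kernel rules poll the training points around the test point, and their bagged versions poll the outcomes of other polls. They share a property that users tend to take for granted: if a training label is changed from 0 to 1, then no prediction changes from 1 to 0. We call a classifier with this property *monotone*. The term refers to the labels, and not to the features or the learning curve.

Samworth (2012) determined how well a vote can perform when its weights are nonnegative and depend only on the ranks of the distances. For smooth distributions on $\mathbb R^d$, the best choice gives the $i$th nearest neighbour the weight
$$
w_{i,k}=\frac1k\Bigl[1+\frac d2-\frac{d}{2k^{2/d}}\bigl\{i^{1+2/d}-(i-1)^{1+2/d}\bigr\}\Bigr],\qquad i\le k, \tag{1.1}
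$$
where $k$ is of order $n^{4/(d+4)}$ and $n$ is the sample size. The regret is of order $n^{-4/(d+4)}$, and the gain over equal weights is at most about 8%. He obtained faster rates only with negative weights, which sacrifice monotonicity. This leaves open whether the limits belong to weighted averages or to voting as such. A monotone rule may use raw distances, unlabelled data, a different metric at every test point, and a nonlinear function of all the labels.

Our first contribution is to solve the optimisation problem over all monotone rules. We average the regret over a Gaussian process prior on the log-odds, as in Gaussian process classification [Rasmussen and Williams (2006)]. Theorem 1 in Section 2 gives the smallest attainable value to first order, and a weighted vote that attains it. The feature space is any compact metric space, the feature distribution is arbitrary, and no differentiability is needed.

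Our second contribution concerns smooth problems on $\mathbb R^d$. Section 3 shows that the optimal weights then have the profile (1.1), and identifies priors under which Samworth's classifier is itself optimal among all monotone rules. This has a consequence that involves no prior: no monotone rule improves on his classifier by a constant factor for all smooth distributions.

Sections 4 and 5 show that two familiar weaknesses of local averaging follow from monotonicity alone. The rate $n^{-4/(d+4)}$ cannot be improved at almost any point of a model with $d+2$ parameters. In high dimensions, the curse of dimensionality applies even to noiseless halfspaces. Proofs are in the Appendix.

The theory of nearest neighbour rules is surveyed by Devroye, Györfi and Lugosi (1996). Regret expansions for particular rules were given by Hall, Park and Samworth (2008), Samworth (2012) and Cannings, Berrett and Samworth (2020). For *linear* methods, the cost of positivity is classical. See Korovkin (1960) for saturation, Epanechnikov (1969) for the optimal kernel, Hall and Müller (2003) for order-preserving smoothers, and Barnes and Johnson (1984) for kriging with nonnegative weights. A nonlinear precedent is the accuracy barrier for monotone difference schemes [Harten, Hyman and Lax (1976)].

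Lower bounds for unrestricted rules, such as those of Audibert and Tsybakov (2007), concern the worst case over a class of limited smoothness, and do not apply to our parametric or infinitely smooth models. The parabolic bump in our proofs is familiar from pointwise minimax theory [Sacks and Ylvisaker (1981), Fan (1993)]. The device of shifting the prior is the one behind the van Trees inequality [Gill and Levit (1995)]. The new ingredient is that, against a monotone rule, only the *positive part* of the shift has to be hidden in the noise.

## 2. Main results

Let $P$ be a probability measure on a space $\mathcal X$, and let $g:\mathcal X\to\mathbb R$. Under $\mathbb P_g$, the pairs $(X_1,Y_1),\dots,(X_n,Y_n)$ are independent, $X_i\sim P$, and $Y_i\in\{0,1\}$ has regression function $\eta=1/(1+e^{-g})$.

A *classifier* $\hat C(x)\in\{0,1\}$ is a measurable function of $x$, the training data and an independent auxiliary random element, which may include unlabelled data. It is *monotone* if it is nondecreasing in each $Y_i$ when its other arguments are fixed. We write $\mathcal M_n$ for the set of monotone classifiers. Its members may use $P$ and the prior introduced below.

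The set $\mathcal M_n$ contains every vote with nonnegative weights chosen without the labels. Examples are nearest neighbour, kernel and histogram rules, forests with label-independent partitions, and harmonic label propagation. The set is closed under majority voting, and under relabelling the sample by one monotone rule before applying another. It generally excludes rules tuned by cross-validation, greedy trees and local polynomial fits.

The *regret* over $\mathcal R\subseteq\mathcal X$ is the misclassification rate over $\mathcal R$ minus that of the Bayes classifier. It equals
$$
\operatorname{Reg}(\hat C;g)=\int_{\mathcal R}r(\hat C;g,x)\,dP(x),\qquad 
r(\hat C;g,x)=|2\eta(x)-1|\;\mathbb P_g\bigl\{\hat C(x)\ne \mathbb 1_{\{g(x)\ge0\}}\bigr\}.
$$
When $g$ is random, $\overline{\operatorname{Reg}}(\hat C)$ and $\bar r(\hat C,x)$ denote the expectations of these quantities. Our assumptions are as follows.

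**(A.1)** $\mathcal X$ is a compact metric space and is the support of $P$. The set $\mathcal R$ is compact, and $P(\mathcal R)>0$.

**(A.2)** $g$ is a centred Gaussian process with continuous paths and covariance $K$, and $K(x,x)>0$ for $x\in\mathcal R$.

Let $(H,\|\cdot\|)$ be the reproducing kernel Hilbert space of $K$. Let $\rho(x,y)^2=\mathbb E\{g(y)-g(x)\}^2$, and let $p(x)=\{2\pi K(x,x)\}^{-1/2}$ be the density of $g(x)$ at zero.

**(A.3)** There is $C_0<\infty$ such that, for every $x\in\mathcal R$, some $\psi_x\in H$ satisfies $\psi_x(x)=0$, $\psi_x\ge\rho(x,\cdot)^2$ and $\|\psi_x\|\le C_0$.

Condition (A.3) is used only for attainability. It holds whenever $K(x,x)$ is constant and $H$ contains the constants, since we can then take $\psi_x=2K(x,x)-2K(\cdot,x)$. It therefore covers every continuous stationary prior with an independent Gaussian intercept, whatever its smoothness.

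The central quantity is
$$
V_n(x)=\min_{w\in L^2(P),\ w\ge0}\Bigl[\mathbb E\Bigl\{\int wg\,dP-g(x)\Bigr\}^2+\frac4n\int w^2\,dP\Bigr]. \tag{2.1}
$$
This is the error of kriging with nonnegative weights. The factor 4 is the reciprocal of the Fisher information in a label on the decision boundary. Writing $h_+=\max(h,0)$, Lemma 7 gives the dual form
$$
\frac1{V_n(x)}=\min_{h\in H,\ h(x)=1}\Bigl\{\|h\|^2+\frac n4\int h_+^2\,dP\Bigr\}. \tag{2.2}
$$
With $h$ in place of $h_+$, this would be the dual form of ordinary kriging.

Let $w_{n,x}$ be the continuous minimiser in (2.1) constructed in Lemma 7. Given $\varepsilon,B>0$, let $\hat g(y)$ be the logit of the mean label of the $\lceil\sqrt n\rceil$ nearest neighbours of $y$, clipped to $[-B,B]$. Distance ties are broken by index. Put $\hat C^*_n(x)=1$ if and only if
$$
\frac4n\sum_{i:\,\rho(x,X_i)\le\varepsilon}w_{n,x}(X_i)\Bigl(Y_i-\frac12\Bigr)+\int_{\{y:\,\rho(x,y)>\varepsilon\}}w_{n,x}\,\hat g\,dP\ \ge\ 0. \tag{2.3}
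$$
This classifier is monotone. It is a weighted vote of nearby points, with a small adjustment of the threshold by distant ones.

**Theorem 1.** *Assume (A.1) and (A.2). Then*
$$
\bar r(\hat C,x)\ge\tfrac14\,p(x)V_n(x)\{1-o(1)\}
$$
*as $n\to\infty$, uniformly for $x\in\mathcal R$ and $\hat C\in\mathcal M_n$. If (A.3) also holds, then $\varepsilon=\varepsilon_n$ and $B=B_n$ can be chosen so that $\bar r(\hat C_n^*,x)=\frac14p(x)V_n(x)\{1+o(1)\}$, uniformly for $x\in\mathcal R$. In particular,*
$$
\inf_{\hat C\in\mathcal M_n}\overline{\operatorname{Reg}}(\hat C)=\frac{1+o(1)}4\int_{\mathcal R}p\,V_n\,dP .
$$

Thus an optimisation over all monotone Boolean functions of the labels reduces, to first order, to a convex quadratic problem. Some averaging over $g$ is unavoidable in such a statement. For any single $g$, the rule that ignores the data and outputs the Bayes classifier is monotone and has zero regret.

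## 3. The optimally weighted nearest neighbour classifier

We now specialise to $\mathbb R^d$. We write $|\cdot|$ for the Euclidean norm, $a_d$ for the volume of the unit ball, and $\dot h$, $\ddot h$ and $\Delta h$ for the gradient, Hessian and Laplacian of $h$. Let $\tau=n^{-2/(d+4)}$, so that $n\tau^{2+d/2}=1$.

**(B.1)** The support $\mathcal X\subset\mathbb R^d$ of $P$ is compact, and $\mathcal R$ is a closed ball. On a neighbourhood of $\mathcal R$, the measure $P$ has a positive, twice continuously differentiable density $f$.

**(B.2)** $g$ is the restriction to $\mathcal X$ of a centred Gaussian process on $\mathbb R^d$ with $C^2$ paths, and $K(x,x)>0$ on $\mathcal R$. Condition (A.3) holds with $|\cdot-x|^2$ in place of $\rho(x,\cdot)^2$.

These conditions imply (A.1)–(A.3), because $\rho(x,y)\le C|x-y|$. The last part of (B.2) holds, for example, if $H$ contains the quadratic polynomials. For $x\in\mathcal R$, define
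$$
\mathcal C_x=\{\psi\in H:\psi(x)=0,\ \psi\ge0\},\qquad 
J_x(\psi)=\|\psi\|^2+\frac{f(x)}4\int_{\mathbb R^d}\Bigl(1-\frac12z^T\ddot\psi(x)z\Bigr)_+^2dz .
$$

**Theorem 2.** *Assume (B.1) and (B.2). For each $x\in\mathcal R$, the functional $J_x$ has a unique minimiser $\psi^*$ over $\mathcal C_x$, and $A_x=\ddot\psi^*(x)/2$ is positive definite. Put $V(x)=1/J_x(\psi^*)$. Then $\tau^{-2}V_n\to V$ pointwise and boundedly on $\mathcal R$, so*
$$
n^{4/(d+4)}\inf_{\hat C\in\mathcal M_n}\overline{\operatorname{Reg}}(\hat C)\to\frac14\int_{\mathcal R}p\,V\,dP>0 .
$$
*Moreover, locally uniformly in $z$,*
$$
\tau^{d/2}f(x)\,w_{n,x}(x+\tau^{1/2}z)\to\frac{(d+2)(\det A_x)^{1/2}}{2a_d}\,(1-z^TA_xz)_+ . \tag{3.1}
$$

The limit in (3.1) is a probability density. If its supporting ellipsoid contains $k$ training points, then the $i$th nearest of them in the norm defined by $A_x$ has $z^TA_xz\approx(i/k)^{2/d}$. Its weight is therefore proportional to $1-(i/k)^{2/d}$, which is the profile (1.1). The prior and the feature distribution affect the metric and the number of neighbours, but not this shape.

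For the commonly used priors we can be fully explicit. Given continuous functions $\kappa:\mathcal R\to(0,\infty)$ and $\zeta:\mathcal R\to\mathbb R^d$, let $k=\lfloor\kappa(x)n^{4/(d+4)}\rfloor$, and order the training data by Euclidean distance from $x+\tau\zeta(x)$. Let $\hat C_n^{\kappa,\zeta}(x)=1$ if and only if $\sum_{i\le k}w_{i,k}Y_{(i)}\ge1/2$. When $\kappa$ is constant and $\zeta=0$, this is Samworth's classifier. We write
$$
\lambda(x)=[\kappa(x)/\{a_df(x)\}]^{2/d}.
$$
Consider covariances
$$
K(x,y)=\int_{[0,\infty)}e^{-s|x-y|^2/2}\,d\mu(s), \tag{3.2}
$$
where $\mu$ is a finite measure with $\mu((0,\infty))>0$. These include the squared exponential, rational quadratic and Matérn families. The first two have $C^2$ paths, as does the third when its index exceeds 2.

**Theorem 3.** *Assume (B.1), and let $g$ be a centred Gaussian process with covariance (3.2) and $C^2$ paths. Then (B.2) holds, and $D=\operatorname{Var}\{\Delta g(x)\mid g(x)\}$ is a positive constant. Let*
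$$
\kappa(x)=\Bigl\{\frac{8d(d+2)(d+4)}{D}\Bigr\}^{d/(d+4)}\{a_df(x)\}^{4/(d+4)},\qquad 
\zeta(x)=-\frac{\lambda(x)\dot f(x)}{(d+4)f(x)} .
$$
*Then*
$$
\overline{\operatorname{Reg}}(\hat C_n^{\kappa,\zeta})\ \sim\ \inf_{\hat C\in\mathcal M_n}\overline{\operatorname{Reg}}(\hat C)\ \sim\ \frac{d+2}{2}\,n^{-4/(d+4)}\int_{\mathcal R}\frac p\kappa\,dP .
$$
*In particular, if $f$ is constant on $\mathcal R$, then Samworth's classifier is asymptotically optimal among all monotone classifiers.*

The scaling of $k$ with $f^{4/(d+4)}$ is the one proposed by Cannings, Berrett and Samworth (2020). The shift $\zeta$ removes the design bias, in the manner of Mammen and Marron (1997).

We next remove the prior. Let $\mathcal G$ be the set of $g\in C^\infty(\mathbb R^d)$ that vanish somewhere in $\mathcal R$ and for which zero is a regular value of both $g$ and its restriction to $\partial\mathcal R$. When $d=1$, the latter condition means that $g\neq0$ on $\partial\mathcal R$.

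Under (B.1), every $g\in\mathcal G$ satisfies the hypotheses of Theorem 1 of Samworth (2012). We use two consequences of that theorem, valid for every such $g$ and every constant $\kappa>0$. First, $\tau^{-2}\operatorname{Reg}(\hat C_n^{\kappa,0};g)$ has a finite, positive limit. Second, let $\hat C_n^{\rm nn}$ be the unweighted classifier with $k=\lfloor\kappa' n^{4/(d+4)}\rfloor$, where $\kappa=\{2(d+4)/(d+2)\}^{d/(d+4)}\kappa'$. Then
$$
\frac{\operatorname{Reg}(\hat C_n^{\kappa,0};g)}{\operatorname{Reg}(\hat C_n^{\rm nn};g)}\to c_d:=4^{-d/(d+4)}\Bigl(\frac{2d+4}{d+4}\Bigr)^{(2d+4)/(d+4)} . \tag{3.3}
$$

**Corollary 4.** *Assume (B.1). For every constant $\kappa>0$ and every sequence $\hat C_n\in\mathcal M_n$,*
$$
\sup_{g\in\mathcal G}\limsup_{n\to\infty}\frac{\operatorname{Reg}(\hat C_n;g)}{\operatorname{Reg}(\hat C_n^{\kappa,0};g)}\ge1,
\qquad 
\sup_{g\in\mathcal G}\limsup_{n\to\infty}\frac{\operatorname{Reg}(\hat C_n;g)}{\operatorname{Reg}(\hat C_n^{\rm nn};g)}\ge c_d .
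$$
*Samworth's classifier attains both bounds. If $f$ is constant on $\mathcal R$, then they remain valid when $\mathcal G$ is restricted to functions $g(y)=\theta_0+\theta_1^Ty+\theta_2|y|^2$.*

The smallest value of $c_d$ is $c_4=0.918\ldots$. Hence no monotone rule improves uniformly on the $k$-nearest neighbour classifier by more than 8.2%. With uniform features, this is so even if the rule is told that the data follow a logistic model with a spherical decision boundary.

## 4. Faster rates of convergence

Corollary 4 produces one distribution at which a given monotone rule is slow. The next result shows that such distributions are typical. Fix any $g_0\in C^1(\mathbb R^d)$, which may be known to the classifier, and let
$$
g_\theta(y)=g_0(y)+\theta_0+\theta_1^Ty+\theta_2|y|^2,\qquad\theta=(\theta_0,\theta_1,\theta_2)\in\mathbb R^{d+2}.
$$
Let $\Theta$ be the open set of $\theta$ for which $g_\theta$ has a zero in the interior of $\mathcal R$ at which its gradient is nonzero.

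**Theorem 5.** *Assume (B.1). For every sequence $\hat C_n\in\mathcal M_n$ and Lebesgue almost every $\theta\in\Theta$,*
$$
\limsup_{n\to\infty}n^{4/(d+4)}\operatorname{Reg}(\hat C_n;g_\theta)>0 .
$$

By contrast, when $f$ and $g_0$ are infinitely smooth, the negative weights of Samworth (2012), Section 4, give rates arbitrarily close to $n^{-1}$. Theorem 5 shows that some feature of this kind is necessary. Any method that is faster on a set of parameters of positive measure must sometimes count a label *against* its own class.

## 5. High-dimensional feature vectors

We finally let $d$ grow. Let $P$ be uniform on the unit sphere $\mathcal X=\mathcal R$ of $\mathbb R^d$, where $d\ge2$, and let
$$
\eta(y)=F(\beta^Ty+\beta_0).
$$
Here $F:\mathbb R\to[0,1]$ is any nondecreasing function with $F(-z)=1-F(z)$ and $F(z)>1/2$ for $z>0$. This covers logistic regression and noiseless halfspaces. Under the prior, $\beta\sim N_d(0,I)$ and $\beta_0\sim N(0,\nu^2)$ are independent, with $\nu>0$. For $U\sim N(0,1)$ independent of $\beta_0$, define
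$$
\ell(r)=\mathbb E\bigl[\,|2F(U+\beta_0)-1|\,\mathbb 1_{\{(U+\beta_0)(rU+\beta_0)<0\}}\bigr],\qquad 0\le r<1 .
$$

**Theorem 6.** (a) *For all $n$, $d$, $r\in[0,1)$ and $\hat C\in\mathcal M_n$,*
$$
\overline{\operatorname{Reg}}(\hat C)\ge\bigl\{1-n(1-r^2)^{(d-1)/2}\bigr\}\,\ell(r).
$$
(b) *Let $d\to\infty$ with $d^{-1}\log n\to c\in[0,\infty)$, and let $k\le n$ satisfy $k\to\infty$ and $\log k=o(d)$. Then $\inf_{\hat C\in\mathcal M_n}\overline{\operatorname{Reg}}(\hat C)$ and the average regret of the $k$-nearest neighbour classifier both converge to $\ell(\sqrt{1-e^{-2c}})$.*

In the noiseless case, $\ell(r)=\{\arctan(1/\nu)-\arctan(r/\nu)\}/\pi$. Taking $\nu=r^{1/2}$ shows that, for each $r\in(0,1)$, every monotone classifier has expected error at least
$$
\bigl\{1-n(1-r^2)^{(d-1)/2}\bigr\}\Bigl(\frac12-\frac2\pi\arctan r^{1/2}\Bigr)
$$
on some halfspace. If $\log n=o(d)$, this tends to $1/2$ when $r\to0$ slowly. Empirical risk minimisation has error $O(d\log n/n)$ in the same problem [Devroye, Györfi and Lugosi (1996), Chapter 12], so monotonicity has an exponential cost.

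The limit for nearest neighbours in part (b) arises because the slope is shrunk while the intercept is not. A similar shrinkage was found for kernel smoothers by Zavatone-Veth and Pehlevan (2024). The theorem shows that no monotone rule can do better.

## Appendix

We use the following facts from Bogachev (1998), Chapters 2 and 3. A Gaussian random element of a separable Banach space has a norm with moments of all orders, and the unit ball of its reproducing kernel Hilbert space is compact in that Banach space. Also, if $Z$ is the variable in the closed linear span of $g$ with $\mathbb E\{Zg(\cdot)\}=\psi\in H$, then tilting the law of $g$ by $\exp(tZ-t^2\|\psi\|^2/2)$ gives the law of $g+t\psi$. This is the Cameron–Martin formula.

For a test point $x$, write $K_x=K(\cdot,x)$, $e=K_x/K(x,x)$ and $g_*=g-g(x)e$. Then $g_*(x)=0$, and $g_*$ is independent of $g(x)$. Given $g(x)=\theta$, the process $g$ has the law of $g_*+\theta e$. Let $\chi(z)=2\tanh(z/2)$, so that $4(\eta-1/2)=\chi(g)$ and $|\chi(z)-z|\le|z|^3/12$.

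For $\hat C\in\mathcal M_n$, put $\pi_x(h)=\mathbb P_h\{\hat C(x)=1\}$. Generating the labels from common uniform variables shows that
$$
h\le h'\quad\Longrightarrow\quad\pi_x(h)\le\pi_x(h'). \tag{6.1}
$$

**Lemma 7.** *Assume (A.1) and (A.2). For $x\in\mathcal R$, let $v$ minimise $\|v\|^2+\frac n4\int v_+^2\,dP-2v(x)$ over $H$. Then $V_n(x)=v(x)>0$, the function $w=w_{n,x}:=nv_+/4$ attains (2.1), and (2.2) holds with minimiser $v/v(x)$. The map $x\mapsto v$ is continuous. With $\delta=V_n(x)^{1/2}$ and $u=v/\delta$,*
$$
u(x)=\delta,\qquad\|u\|^2+\frac n4\int u_+^2\,dP=1,\qquad K_x-\int K_y\,w(y)\,dP(y)=\delta u. \tag{6.2}
$$
*Finally, $\omega_n:=\sup_{x\in\mathcal R}\|u_+\|_\infty\to0$, and $\delta\le\omega_n$.*

*Proof.* The functional is continuous, strictly convex and coercive. Writing $Kw=\int K_yw(y)\,dP(y)$, its minimiser satisfies $v+Kw=K_x$. Hence $v\ne0$, and taking the inner product with $v$ gives
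$$
v(x)=\|v\|^2+\frac n4\int v_+^2\,dP=\|K_x-Kw\|^2+\frac4n\int w^2\,dP .
$$
The right-hand side is the objective in (2.1). For any $w'\ge0$ and any $h\in H$ with $h(x)=1$,
$$
1=\langle K_x-Kw',h\rangle+\int w'h\,dP\le\Bigl(\|K_x-Kw'\|^2+\frac4n\int w'^2dP\Bigr)^{1/2}\Bigl(\|h\|^2+\frac n4\int h_+^2dP\Bigr)^{1/2}.
$$
Equality holds for $w'=w$ and $h=v/v(x)$, so both are optimal, and (6.2) follows.

Subtract the equations for $v$ and $v'$ at two points $x$ and $x'$, and take the inner product with $v-v'$. This gives $\|v-v'\|\le\|K_x-K_{x'}\|$. Finally, the functions $u$ lie in a compact subset of $C(\mathcal X)$ and satisfy $\int u_+^2\,dP\le4/n$. Since $P$ has full support, $\omega_n\to0$. ∎

Let $\Phi$ be the standard normal distribution function. Put $\Psi(\alpha,s)=\Phi(\Phi^{-1}(\alpha)+s)$, which extends continuously to $[0,1]\times\mathbb R$. The next lemma is the usual asymptotic Neyman–Pearson bound.

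**Lemma 8.** *Let $h_n,b_n\in C(\mathcal X)$ satisfy $\|b_n\|_\infty\to0$ and $\frac n4\int b_n^2\,dP\le s_n^2$, where $s_n\ge0$ is bounded. For any events $E_n$, with $\alpha_n=\mathbb P_{h_n}(E_n)$,*
$$
\Psi(\alpha_n,-s_n)-o(1)\le\mathbb P_{h_n+b_n}(E_n)\le\Psi(\alpha_n,s_n)+o(1).
$$

*Proof.* Let $\eta_n=1/(1+e^{-h_n})$. The log-likelihood ratio is
$$
\Lambda_n=\sum_ib_n(X_i)\{Y_i-\eta_n(X_i)\}-\frac12\sum_i\{b_n^2\eta_n(1-\eta_n)\}(X_i)+O\Bigl(\sum_i|b_n(X_i)|^3\Bigr).
$$
It suffices to consider subsequences along which $\alpha_n\to\alpha$, $s_n\to s$ and $n\int b_n^2\eta_n(1-\eta_n)\,dP\to s_0^2$, where $0\le s_0\le s$. By Lindeberg's theorem, $\Lambda_n$ converges in law under $\mathbb P_{h_n}$ to $\Lambda\sim N(-s_0^2/2,s_0^2)$. For every $c>0$,
$$
\mathbb P_{h_n+b_n}(E_n)\le c\alpha_n+1-\mathbb E_{h_n}\min(e^{\Lambda_n},c)\to c\alpha+\mathbb E(e^\Lambda-c)_+ .
$$
The infimum of the limit over $c$ is $\Psi(\alpha,s_0)\le\Psi(\alpha,s)$. The lower bound follows by taking complements. ∎

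Since the sequences are arbitrary, the error terms in Lemma 8 are uniform, given common bounds on $\|b_n\|_\infty$ and $s_n$.

**Proof of Theorem 1.** Step 1 proves the lower bound by comparing $g_*$ with $g_*+tu$. Steps 2–4 analyse the rule (2.3). All estimates are uniform in $x\in\mathcal R$.

*Step 1: the lower bound.* Let $\psi=\delta e-u$. Since $\psi(x)=0$, it is orthogonal to $e$ in $H$, so $\|\psi\|\le\|u\|$. By (6.2),
$$
\gamma^2:=1-\|\psi\|^2\ge\frac n4\int u_+^2\,dP,
$$
and we take $\gamma\ge0$. Let $Z$ be the Gaussian variable associated with $\psi$. Put $\operatorname{err}_t=1-\pi_x$ for $t>0$ and $\operatorname{err}_t=\pi_x$ for $t<0$. Fix $M>0$. Conditioning on $g(x)=\delta t$ gives
$$
\mathbb E\bigl[r(\hat C;g,x)\mathbb 1_{\{|g(x)|\le M\delta\}}\bigr]=\{1+o(1)\}\frac{p(x)\delta^2}2\,I,\qquad 
I=\int_{-M}^M|t|\,\mathbb E\operatorname{err}_t(g_*+\delta te)\,dt .
$$
Adding $t\psi$ to $g$ adds $t\psi$ to $g_*$. The Cameron–Martin formula therefore gives
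$$
\mathbb E\operatorname{err}_t(g_*+\delta te)=\mathbb E\bigl[\operatorname{err}_t(g_*+tu)\,e^{tZ-t^2\|\psi\|^2/2}\bigr].
$$

We now use monotonicity. By (6.1), $\operatorname{err}_t(g_*+tu)\ge\operatorname{err}_t(g_*+tu_+)$ for both signs of $t$. Let $\alpha=\pi_x(g_*)$. By Lemma 8,
$$
\operatorname{err}_t(g_*+tu_+)\ge\begin{cases}1-\Psi(\alpha,t\gamma)-o(1),&0<t\le M,\\ \Psi(\alpha,t\gamma)-o(1),&-M\le t<0,\end{cases}
$$
uniformly in $t$, $g_*$ and $\hat C$.

Let $N$ be an independent standard normal variable, and let $E=\{N>-\Phi^{-1}(\alpha)\}$. Then
$$
\Psi(\alpha,t\gamma)=\mathbb E\bigl[\mathbb 1_E\,e^{t\gamma N-t^2\gamma^2/2}\,\big|\,g\bigr],
$$
and the same identity with $E^c$ gives $1-\Psi(\alpha,t\gamma)$. The variable $S=Z+\gamma N$ is standard normal, and
$$
\begin{aligned}
I&\ge\mathbb E\Bigl[\mathbb 1_{E^c}\int_0^Mte^{tS-t^2/2}\,dt+\mathbb 1_E\int_0^Mte^{-tS-t^2/2}\,dt\Bigr]-o(1)\\
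&\ge\int_0^Mt\,\mathbb E\,e^{-t|S|-t^2/2}\,dt-o(1)=\int_0^M2t\,\Phi(-t)\,dt-o(1).
\end{aligned}
$$
Thus, with $b_M=\int_0^M4t\Phi(-t)\,dt$,
$$
\mathbb E\bigl[r(\hat C;g,x)\mathbb 1_{\{|g(x)|\le M\delta\}}\bigr]\ge\tfrac14\{b_M-o(1)\}\,p(x)V_n(x). \tag{6.3}
$$
Since $b_M\uparrow1$ as $M\to\infty$, the lower bound follows.

*Step 2: properties of the weights.* Assume (A.3). Write $\rho=\rho(x,\cdot)$, and understand integrals over $\mathcal X$ to be with respect to $P$. By (6.2), $|\int wh-h(x)|\le\delta\|h\|$ for $h\in H$. Taking $h=\psi_x$ and $h=e$ gives
$$
\int w\rho^2\le C_0\delta,\qquad\int we=1+O(\delta). \tag{6.4}
$$
We have $|e-1|\le\rho/K(x,x)^{1/2}$. Fix $\varepsilon\in(0,1)$ small enough that $1/2\le e\le3/2$ on $\mathcal N=\{\rho\le\varepsilon\}$, for every $x\in\mathcal R$. Then
$$
\int_{\mathcal N^c}w\le\frac{C_0\delta}{\varepsilon^2},\qquad\int_{\mathcal N}we\to1,\qquad\int_{\mathcal N}w\le3\ \text{ for large }n,\qquad\int_{\mathcal N}w\rho^3\le C_0\varepsilon\delta. \tag{6.5}
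$$
Regressing a variable on $g(x)$ reduces its variance. Hence
$$
\operatorname{Var}g_*(y)\le\rho(y)^2,\qquad\operatorname{Var}\int wg_*\le\operatorname{Var}\Bigl\{\int wg-g(x)\Bigr\}=\delta^2\|u\|^2. \tag{6.6}
$$
Write $\|\cdot\|_4$ for the $L^4$ norm of a random variable. Choose $B=B(\varepsilon)$ so that clipping to $[-B,B]$ changes a normal variable by at most $\varepsilon^3$ in this norm, whenever its mean lies in $[-1,1]$ and its variance is at most $\max_yK(y,y)$.

Let $T$ be the left-hand side of (2.3), and let $T_0$ be its first term. When the log-odds is $h$, we have $\mathbb E_hT_0=\int_{\mathcal N}w\chi(h)$. The variable $\xi=(T_0-\mathbb E_hT_0)/\delta$ is a sum of $n$ independent centred terms bounded by $\omega_n$. Its variance is
$$
s_n^2-\frac{(\mathbb E_hT_0)^2}{n\delta^2},\qquad\text{where }s_n^2=\frac n4\int_{\mathcal N}u_+^2\le1-\|u\|^2. \tag{6.7}
$$
In particular, $\mathbb E_h\xi^4\le3+\omega_n^2$.

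*Step 3: a tail bound.* Let $h=g_*+\theta e$ with $\theta>0$, and put $\theta'=\min(\theta,1/4)$. Since $e>0$ on $\mathcal N$ and $\chi$ is increasing, (6.5) shows that for large $n$,
$$
\mathbb E_hT_0\ge\int_{\mathcal N}w\chi(g_*+\theta'e)\ge\frac{\theta'}2-\Bigl|\int_{\mathcal N}wg_*\Bigr|-\int_{\mathcal N}w|g_*|^3 .
$$
By (6.5), (6.6) and Minkowski's inequality, the last two terms are $O(\delta)$ in $L^4$. The second term of $T$ is at most $BC_0\delta/\varepsilon^2$ in absolute value. The case $\theta<0$ is symmetric.

Let $q_n(\theta)$ be the probability, given $g(x)=\theta$, that $\hat C_n^*(x)$ differs from the Bayes classifier. Markov's inequality now gives
$$
q_n(\theta)\le C_\varepsilon\,\delta^4/\min(|\theta|,1)^4 . \tag{6.8}
$$

*Step 4: the limit.* Take any sequence of test points $x=x_n\in\mathcal R$. Fix $t\ne0$, and let $h=g_*+\delta te$. Then
$$
\frac T\delta=t\int we+G+R,\qquad G=\frac1\delta\int wg_*+\xi,\qquad 
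R=\frac1\delta\int_{\mathcal N}w\{\chi(h)-h\}+\frac1\delta\int_{\mathcal N^c}w(\hat g-h).
$$
By (6.5) and (6.6), the first part of $R$ has $L^4$ norm at most $C\varepsilon+o(1)$.

For the second part, consider the mean label that defines $\hat g(y)$. It differs from $\eta(y)$ by a centred term of variance at most $n^{-1/2}$, plus at most the oscillation of $h$ over the ball reaching the $\lceil\sqrt n\rceil$th neighbour. The radius of this ball tends to zero in probability, uniformly in $y$, because $P$ has full support on a compact space. The oscillation does too, since $g$ is continuous and the functions $e$ are equicontinuous. The clipped logit is bounded and Lipschitz, so
$$
\sup_y\|\hat g(y)-h(y)\|_4\le\varepsilon^3+o(1).
$$
By (6.5), it follows that $\|R\|_4\le C_1\varepsilon+o(1)$, where $C_1$ depends on neither $\varepsilon$ nor $t$.

The same estimates give $\mathbb E_hT_0/\delta=O_p(1)$. By (6.7), the characteristic function of $\xi$ given $g_*$ is therefore $e^{-s_n^2z^2/2}+o_p(1)$ at each $z$. Together with (6.6), this shows that every subsequential limit law of $G$ is centred normal with variance at most 1. Distinguishing whether or not $|R|>\varepsilon^{1/2}|t|$, we obtain
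$$
\limsup_nq_n(\delta t)\le\Phi\bigl(-(1-\varepsilon^{1/2})|t|\bigr)+\min\bigl\{1,C_1^4\varepsilon^2/t^4\bigr\}.
$$

By (6.8), the values $|g(x)|>1$ contribute $O(\delta^4)$ to $\bar r(\hat C_n^*,x)$. The remaining values contribute at most
$$
\frac{p(x)\delta^2}2\int_{|t|\le1/\delta}|t|\,q_n(\delta t)\,dt,
$$
and the integrand is dominated by a multiple of $\min(|t|,|t|^{-3})$. The reverse Fatou lemma gives
$$
\limsup_n\sup_{x\in\mathcal R}\frac{4\bar r(\hat C_n^*,x)}{p(x)V_n(x)}\le(1-\varepsilon^{1/2})^{-2}+4C_1^2\varepsilon .
$$
Letting $\varepsilon=\varepsilon_n$ tend to zero sufficiently slowly, with $B_n=B(\varepsilon_n)$, completes the proof. ∎

In the proofs for Section 3, $\mathcal B$ is a closed ball that contains $\mathcal R$ in its interior and lies in the neighbourhood in (B.1). For positive definite $A$, we use the identity
$$
\int(1-z^TAz)_+^2\,dz=\frac{8a_d(\det A)^{-1/2}}{(d+2)(d+4)}. \tag{6.9}
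$$

**Proof of Theorem 2.** In (2.1), take $w(y)=\mathbb 1_{\{|y-x|\le\tau^{1/2}\}}/\{a_d\tau^{d/2}f(y)\}$. A Taylor expansion shows that $V_n\le C\tau^2$ on $\mathcal R$ for large $n$. Now fix $x$. By (2.2),
$$
\frac{\tau^2}{V_n(x)}=\min_{h(x)=\tau}\Bigl\{\|h\|^2+\frac n4\int h_+^2\,dP\Bigr\}. \tag{6.10}
$$

Suppose that $\psi\in\mathcal C_x$ satisfies $\psi\ge c|\cdot-x|^2$ for some $c>0$, and take $h=\tau e-\psi$. Then $h_+$ vanishes outside a ball of radius $O(\tau^{1/2})$ about $x$, and
$$
\tau^{-1}h(x+\tau^{1/2}z)\to1-z^T\ddot\psi(x)z/2
$$
locally uniformly. The objective in (6.10) thus tends to $J_x(\psi)$. For general $\psi\in\mathcal C_x$, apply this to $\psi+c\psi_x$ and let $c\downarrow0$. We conclude that $\limsup\tau^2/V_n(x)\le\inf_{\mathcal C_x}J_x<\infty$.

Conversely, let $h_n$ attain (6.10). This sequence is bounded in $H$. Every subsequence has a further subsequence converging to some $-\psi$ weakly in $H$, uniformly on $\mathcal X$, and in $C^2(\mathcal B)$. Since $h_n(x)\to0$ and $\int(h_n)_+^2\,dP\to0$, we have $\psi\in\mathcal C_x$. With $A=\ddot\psi(x)/2$ and $l_n=\tau^{-1/2}\dot h_n(x)$,
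$$
\tau^{-1}h_n(x+\tau^{1/2}z)=1+l_n^Tz-z^TAz+o(1)
$$
locally uniformly. The squared positive part of the left-hand side has bounded integral over the unit ball. Hence $l_n$ is bounded, and we may assume that $l_n\to l$. Along this subsequence, Fatou's lemma gives
$$
\liminf\frac{\tau^2}{V_n(x)}\ge\|\psi\|^2+\frac{f(x)}4\int(1+l^Tz-z^TAz)_+^2\,dz .
$$
The integral is finite only if $A$ is positive definite. Completing the square then shows that it is uniquely minimised at $l=0$. Comparison with the upper bound shows that $l=0$, that $\psi$ minimises $J_x$, and that $\tau^2/V_n(x)\to\min J_x$. The minimiser is unique because $J_x$ is strictly convex where it is finite. Theorem 1 and bounded convergence give the limit of the regret.

By (6.9), the second term of $J_x(s\psi^*)$ is proportional to $s^{-d/2}$. Stationarity at $s=1$ shows that $\|\psi^*\|^2$ is $d/4$ times this term, and hence
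$$
J_x(\psi^*)=\frac{f(x)a_d(\det A_x)^{-1/2}}{2(d+2)}.
$$
Since $w_{n,x}=nV_n(x)(h_n)_+/(4\tau)$, (3.1) follows. ∎

For the classifier $\hat C_n^{\kappa,\zeta}$, suppress the argument $x$ and define
$$
\sigma^2=\frac{8(d+2)}{(d+4)\kappa},\qquad 
\Gamma(h)=\frac\lambda{d+4}\Bigl(\frac{\Delta h}2+\frac{\dot h^T\dot f}f\Bigr)+\zeta^T\dot h,\qquad 
W=\sigma^2+\mathbb E\,\Gamma(g_*)^2 .
$$
Also put $D_\kappa=8d(d+2)(d+4)/(\kappa\lambda^2)$.

**Lemma 9.** *Assume (B.1) and (B.2).*

(a) *$\tau^{-2}\bar r(\hat C_n^{\kappa,\zeta},x)\to p(x)W(x)/4$ pointwise and boundedly on $\mathcal R$.*

(b) *Let $x\in\mathcal R$ and $a\ge1$. Suppose that some $\psi\in\mathcal C_x$ has $\ddot\psi(x)=2I/\lambda$, and that*
$$
\mathbb E\,\Gamma(g_*)^2\le a\,\frac{\lambda^2D_\kappa}{4(d+4)^2},\qquad\|\psi\|^2\le a\,\frac{4d^2}{\lambda^2D_\kappa}.
$$
*Then $W(x)\le a^2V(x)$.*

*Proof.* (a) Let $x'=x+\tau\zeta$, $R_i=|X_{(i)}-x'|$ and $T=4\sum_{i\le k}w_{i,k}(Y_{(i)}-1/2)$. Suppose that the log-odds is $h$. Given all the distances to $x'$, the labels $Y_{(i)}$ are independent with means $m(R_i)$, where $m(r)=\mathbb E\{\eta(X)\mid|X-x'|=r\}$.

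For small $r$, the quantity $m(r)$ is the $f$-weighted mean of $\eta$ over a sphere. A Taylor expansion for small $r$, and the trivial bound for other $r$, give
$$
|m(r)-\eta(x')|\le C(1+\|h\|_{C^2(\mathcal B)})^2r^2 .
$$
Balls about $x'$ of radius $r\le\operatorname{diam}\mathcal X$ have $P$-measure at least $cr^d$. Comparison with uniform order statistics gives $\mathbb ER_k^8=O(\tau^4)$. Also $\sum_iw_{i,k}^2=O(\tau^2)$. Hence, uniformly in $x$,
$$
\mathbb E_h\{T-\chi(h(x))\}^4\le C\tau^4(1+\|h\|_{C^2(\mathcal B)})^8 .
$$
Given $g(x)=\theta$, the probability of disagreeing with the Bayes classifier is therefore at most $C\tau^4(1+|\theta|)^8/\chi(\theta)^4$. As in Step 4, this gives boundedness and justifies dominated convergence below.

Now fix $g_*$ and $t$, and let $h=g_*+\tau te$. Since $\chi'(0)=1$ and $\chi''(0)=0$, we have, as $n\to\infty$ and $r\to0$,
$$
4\{m(r)-\tfrac12\}=\tau\{t+\zeta^T\dot g_*(x)+o(1)\}+\frac{r^2}d\Bigl\{\frac{\Delta g_*(x)}2+\frac{\dot g_*(x)^T\dot f(x)}{f(x)}+o(1)\Bigr\}.
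$$
By (1.1) and the uniform law of large numbers for uniform order statistics,
$$
kw_{i,k}=\frac{d+2}2\{1-(i/k)^{2/d}\}+o(1),\qquad R_i^2/\tau=\lambda(i/k)^{2/d}+o_p(1),
$$
uniformly for $i\le k$. Consequently, $\tau^{-1}\sum_iw_{i,k}R_i^2\to\lambda d/(d+4)$ in probability, and $4\tau^{-2}\sum_iw_{i,k}^2\to\sigma^2$. By Lindeberg's theorem, $T/\tau$ converges in law to $N(t+\Gamma(g_*),\sigma^2)$. After averaging over $g_*$, the limit is $N(t,W)$. Thus
$$
\tau^{-2}\bar r(\hat C_n^{\kappa,\zeta},x)\to\frac{p(x)}2\int_{\mathbb R}|t|\,\Phi(-|t|/W^{1/2})\,dt=\frac{p(x)W}4 .
$$

(b) We have $\lambda^2D_\kappa=d(d+4)^2\sigma^2$, so $W\le a(d+4)\sigma^2/4$. By (6.9), the second term of $J_x(\psi)$ equals $16/\{(d+4)^2\sigma^2\}$. Hence $1/V\le J_x(\psi)\le4a/\{(d+4)\sigma^2\}$. ∎

**Proof of Theorem 3.** Since the paths are $C^2$, we have $\int s^2\,d\mu<\infty$. Let $\bar s=\int s\,d\mu/\int d\mu$ and $q_x(y)=\operatorname{Cov}\{g(y),\Delta g_*(x)\}$. Differentiating (3.2), with $r=|y-x|$, gives
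$$
q_x(y)=\int\{s^2r^2-d(s-\bar s)\}e^{-sr^2/2}\,d\mu(s)\ \ge\ r^2\int s^2e^{-sr^2/2}\,d\mu(s).
$$
The inequality is Chebyshev's association inequality, since $e^{-sr^2/2}$ is nonincreasing in $s$. Moreover, $q_x\in H$, $q_x(x)=0$ and $\|q_x\|^2=\Delta q_x(x)=D$. This proves (B.2) and shows that $D>0$. As $q_x$ is radial, $\ddot q_x(x)=DI/d$.

The stated $\kappa$ and $\zeta$ give $D_\kappa=D$ and $\Gamma(g_*)=\lambda\Delta g_*(x)/\{2(d+4)\}$. Lemma 9(b) applies with $a=1$ and $\psi=2d\,q_x/(\lambda D)$, so $W\le V$. The reverse inequality follows from Theorems 1 and 2 and Lemma 9(a). Finally, $W=(d+4)\sigma^2/4=2(d+2)/\kappa$. ∎

**Proof of Corollary 4.** By (3.3), only the first inequality needs proof. We construct priors under which $\hat C_n^{\kappa,0}$ is nearly optimal, and then pass to a fixed $g$.

*Step 1: the priors.* Fix $a>1$. Let $G_0$ be a centred Gaussian process with covariance $e^{-|x-y|^2/2}$, and let $G=G_0+\xi_0$, where $\xi_0$ is an independent standard normal variable. The covariance of $G$ has the form (3.2). Let $q_x$ and $D$ be the associated quantities from the previous proof.

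Choose a positive $s\in C^\infty(\mathbb R^d)$ with $a^{-1/2}\le s^2D/D_\kappa\le a^{1/2}$ on $\mathcal R$, and put $g(y)=s(y)L^{-2}G(Ly)$. As $L\to\infty$, uniformly on $\mathcal R$,
$$
\mathbb E|\dot g_*(x)|^2\to0,\qquad\operatorname{Var}\Delta g_*(x)\to s(x)^2D .
$$
The function
$$
\psi(y)=\frac{2d}{\lambda(x)s(x)D}\,s(y)L^{-2}q_{Lx}(Ly)
$$
belongs to $\mathcal C_x$, has Hessian $2I/\lambda(x)$ at $x$, and has squared norm at most $4d^2/\{\lambda(x)^2s(x)^2D\}$. It also verifies (B.2). For a sufficiently large fixed $L$, Lemma 9(b) gives $W\le a^2V$ on $\mathcal R$.

If $f$ is constant on $\mathcal R$, take instead
$$
g(y)=L\Bigl(\xi_0+\sum_{j=1}^d\xi_jy_j\Bigr)+\frac{D_\kappa^{1/2}}{2d}\,\xi_{d+1}|y|^2,
$$
with independent standard normal coefficients. Then $\operatorname{Var}\Delta g_*(x)\le D_\kappa$. The function $\psi=|\cdot-x|^2/\lambda$ has squared norm at most $4d^2/(\lambda^2D_\kappa)+O(L^{-2})$. Again $W\le a^2V$ for large $L$.

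*Step 2: passing to a fixed distribution.* In both cases, $g=\tilde s\,(g_1+\xi_0)$, where $\tilde s$ is positive, smooth and deterministic, and $g_1$ is smooth and independent of $\xi_0$. By Sard's theorem, almost surely either $g\in\mathcal G$ or $g$ has no zero in $\mathcal R$. Define
$$
Z_n(g)=\tau^{-2}\int_{\mathcal R}r(\hat C_n;g,x)\,\mathbb 1_{\{|g(x)|\le MV_n(x)^{1/2}\}}\,dP(x).
$$
By (6.3) and Theorem 2, $\liminf\mathbb EZ_n\ge\frac14b_M\int_{\mathcal R}pV\,dP$. Since $V_n\le C\tau^2$, we also have
$$
Z_n\le C\tau^{-1}P\{x\in\mathcal R:|g_1(x)+\xi_0|\le C\tau\}. \tag{6.11}
$$

Almost surely $\dot g_1\ne0$ almost everywhere, so the image of $P|_{\mathcal R}$ under $g_1$ has a density $\varphi$, with $\int\varphi\le1$. The right-hand side of (6.11) is a constant multiple of the mean of $\varphi$ over $[-\xi_0-C\tau,-\xi_0+C\tau]$. These moving averages converge to $\varphi$ in $L^1(\mathbb R)$, and $\xi_0$ has a bounded density. By dominated convergence over $g_1$, the right-hand side of (6.11) converges in $L^1$ of the prior. Hence $(Z_n)$ is uniformly integrable, and $\mathbb E\limsup Z_n\ge\limsup\mathbb EZ_n$.

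Suppose that the first supremum in the corollary equals $c<1$. For $g\in\mathcal G$, the limit of $\tau^{-2}\operatorname{Reg}(\hat C_n^{\kappa,0};g)$ exists. If $g$ has no zero in $\mathcal R$, then $Z_n(g)=0$ eventually. Thus, almost surely,
$$
\limsup Z_n\le c\liminf\tau^{-2}\operatorname{Reg}(\hat C_n^{\kappa,0};g).
$$
Fatou's lemma and Lemma 9(a) give
$$
b_M\int_{\mathcal R}pV\,dP\le c\int_{\mathcal R}pW\,dP\le ca^2\int_{\mathcal R}pV\,dP .
$$
This is a contradiction when $a$ is close to 1 and $M$ is large. ∎

**Proof of Theorem 5.** Suppose that the conclusion fails. By Egorov's theorem, $\tau^{-2}\operatorname{Reg}(\hat C_n;g_\theta)\to0$ uniformly on a set $E\subseteq\Theta$ of positive measure. Let $\theta^*\in E$ be a density point of $E$, and let $x^*$ be an interior zero of $g_{\theta^*}$ with nonzero gradient.

Take a small, thin cylinder $\mathcal N\subset\mathcal R$ about $x^*$, with axis along this gradient. For $\theta$ near $\theta^*$, the function $g_\theta$ crosses zero on every axial segment, with slope bounded above and below. There are therefore $c,C>0$ such that, for all such $\theta$, all small $a>0$ and both signs,
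$$
ca\le P\{x\in\mathcal N:\pm g_\theta(x)\in[a,2a]\}\le Ca. \tag{6.12}
$$
Write $|\cdot|$ also for Lebesgue measure. Choose a small ball $Q$ centred at $\theta^*$ with $|Q\setminus E|\le2^{-(d+4)}c|Q|/C$. Let $Q'$ be the concentric ball of half the radius.

Put $a=a'\tau$. For $x\in\mathcal N$, define $\theta'=\theta'(\theta,x)$ by
$$
g_{\theta'}(y)=g_\theta(y)+3a-s|y-x|^2 .
$$
For each $x$, this is a translation of $\theta$. Fix $s>0$ small enough that it maps $Q'$ into $Q$, for all $x\in\mathcal N$ and all large $n$.

The Kullback–Leibler divergence between Bernoulli laws whose log-odds differ by $b$ is at most $b^2/8$. Hence (6.1) and Pinsker's inequality give
$$
\pi_x(g_{\theta'})-\pi_x(g_\theta)\le\frac14\Bigl\{n\int(3a-s|y-x|^2)_+^2\,dP(y)\Bigr\}^{1/2}\le\frac12, \tag{6.13}
$$
where the last inequality holds for a small fixed $a'>0$, because $n\tau^{2+d/2}=1$.

Consider the pairs $(\theta,x)\in Q'\times\mathcal N$ with $g_\theta(x)\in[-2a,-a]$. For these, $g_{\theta'}(x)\in[a,2a]$, so (6.13) implies that
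$$
r(\hat C_n;g_\theta,x)+r(\hat C_n;g_{\theta'},x)\ge\tfrac12\tanh(a/2).
$$
By (6.12), these pairs have $(\mathrm{Leb}\otimes P)$-measure at least $2^{-(d+2)}ca|Q|$. The map $(\theta,x)\mapsto(\theta',x)$ preserves this measure. The pairs with $\theta\notin E$ or $\theta'\notin E$ therefore have measure at most $2Ca|Q\setminus E|\le2^{-(d+3)}ca|Q|$.

Integrating over the remaining pairs shows that $\int_{E\cap Q}\operatorname{Reg}(\hat C_n;g_\theta)\,d\theta\ge c'\tau^2$ for some $c'>0$ and all large $n$. This contradicts the choice of $E$. ∎

**Proof of Theorem 6.** For $X\sim P$ and a unit vector $x$, the variable $1-(x^TX)^2$ has the $\mathrm{Beta}((d-1)/2,1/2)$ distribution. Hence, for $r\in[0,1)$,
$$
P(x^TX>r)\le(1-r^2)^{(d-1)/2},\qquad d^{-1}\log P(x^TX>r)\to\tfrac12\log(1-r^2). \tag{6.14}
$$

(a) Condition on the test point $x$, the training features, the auxiliary randomness, and the uniform variables that generate the labels. By (6.14), it suffices to show that the conditional average regret is at least $\ell(r)$ when $\max_ix^TX_i\le r$.

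Write $\beta=Ux+\beta_\perp$, where $U=\beta^Tx$. Put $Z_1=rU+\beta_0$ and $Z_2=\nu^2U-r\beta_0$. Then $Z_1$, $Z_2$ and $\beta_\perp$ are independent, and
$$
\beta^Ty+\beta_0=\beta_\perp^Ty+\frac{(r\,x^Ty+\nu^2)Z_1+(x^Ty-r)Z_2}{r^2+\nu^2}.
$$
With $Z_1$ and $\beta_\perp$ fixed, every training label is nonincreasing in $Z_2$, and so is $\hat C(x)$. On the other hand, $\eta(x)$ is nondecreasing in $Z_2$ and does not involve $\beta_\perp$. Chebyshev's association inequality gives
$$
\mathbb E\bigl[\{2\hat C(x)-1\}\{2\eta(x)-1\}\mid Z_1,\beta_\perp\bigr]\le\bigl|\mathbb E\{2\eta(x)-1\mid Z_1\}\bigr| .
$$
By the symmetry of $F$ and $Z_2$, the conditional mean on the right has the sign of $Z_1$. The regret is one half of $\mathbb E[|2\eta(x)-1|-\{2\hat C(x)-1\}\{2\eta(x)-1\}]$. It is therefore at least the regret of the decision $\mathbb 1_{\{Z_1\ge0\}}$, which is $\ell(r)$.

(b) Let $r_c=\sqrt{1-e^{-2c}}$. Since $\ell$ is continuous, the lower bound follows from (a) on letting $r\downarrow r_c$.

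For the upper bound, put $T_i=x^TX_{(i)}$. By (6.14), with probability tending to one no training point has $x^TX_i>r$ if $r>r_c$, while more than $k$ do if $0<r<r_c$. When $c=0$, symmetry gives $\max_i|x^TX_i|\to0$ in probability. In all cases, $\max_{i\le k}|T_i-r_c|\to0$ in probability.

Given the $T_i$, we have $X_{(i)}=T_ix+(1-T_i^2)^{1/2}\Xi_i$, where the $\Xi_i$ are independent and uniform on the unit sphere of $x^\perp$. Since $|\beta_\perp|^2/d\to1$ in probability, the conditional law of $\beta^T\Xi_i$ given $\beta$ tends to $N(0,1)$. As $k\to\infty$, the proportion of votes for class 1 therefore differs by $o_p(1)$ from
$$
\int F\bigl(r_cU+\beta_0+(1-r_c^2)^{1/2}z\bigr)\,d\Phi(z).
$$
This integral is strictly increasing in $r_cU+\beta_0$, and equals $1/2$ when $r_cU+\beta_0=0$. The $k$-nearest neighbour classifier thus agrees with $\mathbb 1_{\{r_cU+\beta_0\ge0\}}$ with probability tending to one, and its average regret tends to $\ell(r_c)$. ∎

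## References

Audibert, J.-Y. and Tsybakov, A. B. (2007). Fast learning rates for plug-in classifiers. *Ann. Statist.* **35** 608–633.

Barnes, R. J. and Johnson, T. B. (1984). Positive kriging. In *Geostatistics for Natural Resources Characterization, Part 1* 231–244. Reidel, Dordrecht.

Bogachev, V. I. (1998). *Gaussian Measures*. Amer. Math. Soc., Providence, RI.

Cannings, T. I., Berrett, T. B. and Samworth, R. J. (2020). Local nearest neighbour classification with applications to semi-supervised learning. *Ann. Statist.* **48** 1789–1814.

Devroye, L., Györfi, L. and Lugosi, G. (1996). *A Probabilistic Theory of Pattern Recognition*. Springer, New York.

Epanechnikov, V. A. (1969). Non-parametric estimation of a multivariate probability density. *Theory Probab. Appl.* **14** 153–158.

Fan, J. (1993). Local linear regression smoothers and their minimax efficiencies. *Ann. Statist.* **21** 196–216.

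Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* **1** 59–79.

Hall, P. and Müller, H.-G. (2003). Order-preserving nonparametric regression, with applications to conditional distribution and quantile function estimation. *J. Amer. Statist. Assoc.* **98** 598–608.

Hall, P., Park, B. U. and Samworth, R. J. (2008). Choice of neighbor order in nearest-neighbor classification. *Ann. Statist.* **36** 2135–2152.

Harten, A., Hyman, J. M. and Lax, P. D. (1976). On finite-difference approximations and entropy conditions for shocks. *Comm. Pure Appl. Math.* **29** 297–322.

Korovkin, P. P. (1960). *Linear Operators and Approximation Theory*. Hindustan Publishing, Delhi.

Mammen, E. and Marron, J. S. (1997). Mass recentred kernel smoothers. *Biometrika* **84** 765–777.

Rasmussen, C. E. and Williams, C. K. I. (2006). *Gaussian Processes for Machine Learning*. MIT Press, Cambridge, MA.

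Sacks, J. and Ylvisaker, D. (1981). Asymptotically optimum kernels for density estimation at a point. *Ann. Statist.* **9** 334–346.

Samworth, R. J. (2012). Optimal weighted nearest neighbour classifiers. *Ann. Statist.* **40** 2733–2763.

Zavatone-Veth, J. A. and Pehlevan, C. (2024). Nadaraya–Watson kernel smoothing as a random energy model. arXiv:2408.03769.
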